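\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\strong}[1]{\textbf{\textup{#1}}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\blank}{\mathord{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\interior}{int}

\title[Homotopy exponentials from certificates]{Certificates of continuity give homotopy exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Low's theorem that topological spaces, localised at the homotopy equivalences, form a cartesian closed $(\infty,1)$-category.
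A point of our exponential object is a map together with a set of pairs of open sets certifying its continuity.
Certificates can be merged by taking unions, and this fact, applied on a collar of the boundary of a ball, gives the whole universal property.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Top$ denotes the category of topological spaces, with no separation or compactness hypotheses, and $\Hom(X,Y)$ is the set of continuous maps $X \to Y$.
Exponential objects need not exist in $\Top$ \cite{Fox,EH}, although weak ones always do \cite{Rosicky}.

Low \cite{Low} recently showed that the obstruction disappears up to homotopy.
To state the result, consider the simplicial set $\Map(X,Y)$ given by:
\[
\Map(X,Y)_n = \Hom(|\Delta^n| \times X, Y)
\]
This is the usual homotopy function complex for the Str{\o}m model structure \cite{Strom}, \cite[Chapter~17]{Hirschhorn}, so it is the mapping space in the localisation of $\Top$ at the homotopy equivalences.
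Its components are the morphisms of the classical homotopy category $\Ho(\Top)$.
The theorem \cite[Theorem~2.2]{Low} provides, for any spaces $T$ and $Y$, a space $E$ and a continuous map $\epsilon : E \times T \to Y$ for which
\[
\epsilon \circ (\blank \times \id_T) : \Map(X,E) \to \Map(X \times T, Y)
\]
is a weak homotopy equivalence for every space $X$.

Low's $E$, the omnibus function space, is built from continuously convergent filters on $\Hom(T,Y)$ and the Scott topology.
The proof shows that lifts to $E$ exist, and then that they are unique up to fibrewise homotopy.
It reaches the mapping spaces through an exponential law for finite simplicial sets and a criterion for weak equivalence that uses subdivision.

The proof below consists of one lemma and one reparametrisation of a ball.
We attach to a map $f : T \to Y$ only a decomposition of each $f^{-1}V$ into open sets.
Continuity of evaluation is then a restatement of the definition.
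Moreover, a union of two decompositions is again a decomposition, so lifts over two open sets can be merged \emph{whether or not they agree on the overlap} (lemma~\ref{lem:extension}).
Merging a lift over a collar of the sphere with a lift over the open ball proves the theorem in all dimensions at once (theorem~\ref{thm:main}).
No filters, uniqueness lemma, exponential law or subdivisions are needed.

The argument also applies to the omnibus function space itself, so Low's statement is recovered exactly (remark~\ref{rem:omnibus}).
The smaller model has the further advantage that it can be made second-countable when $T$ and $Y$ are (remark~\ref{rem:countable}).

\subsection*{Acknowledgements and attribution}

The theorem comes from \cite{Low}, where the arguments are credited to the AI systems named there.
So does the idea that a non-Hausdorff space of maps with attached local data has the homotopical universal property.
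The sets $C_{U,V}$ below correspond to the canonical lift of \cite[Lemma~1.2]{Low}, and lemma~\ref{lem:extension} is a relative form of \cite[Lemmas~1.2 and~1.3]{Low}.
Coding a continuous map by a set of pairs of neighbourhoods is familiar from domain theory \cite{Scott,BBS}.
Extending sections from a neighbourhood of a closed set is a standard way to obtain equivalences, as in Dold's section extension property \cite{Dold} and the surjectivity criterion of Madsen and Weiss \cite{MW}.
What is offered here is the combination of these ideas into a shorter proof.

\section{The certified function space}

Fix spaces $T$ and $Y$.
The letter $U$ always ranges over the open subsets of $T$, and $V$ over the open subsets of $Y$.
A \strong{certificate} for a map $f : T \to Y$ is a set $R$ of pairs $(U,V)$ such that, for every $V$:
\[
f^{-1}V = \bigcup \{ U \mid (U,V) \in R \}
\]
Thus $f$ has a certificate if and only if it is continuous.

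The \strong{certified function space} $E = E(T,Y)$ is the set of pairs $(f,R)$ in which $R$ is a certificate for $f$, with the topology generated by the sets:
\[
O_{U,V} = \{ (f,R) \in E \mid (U,V) \in R \}
\]
Define $\epsilon : E \times T \to Y$ by $\epsilon((f,R),t) = f(t)$.
The definition of a certificate says exactly that
\begin{equation}
\label{eq:evaluation}
\epsilon^{-1}V = \bigcup_U O_{U,V} \times U
\end{equation}
so $\epsilon$ is continuous.

A continuous map $\theta : Y \to Y'$ sends $(f,R)$ to $\theta \circ f$ with the certificate $\{ (U,V') \mid (U,\theta^{-1}V') \in R \}$.
The preimage of $O_{U,V'}$ is $O_{U,\theta^{-1}V'}$, so this makes $E(T,\blank)$ a functor $\Top \to \Top$, and $\epsilon$ is natural.

Let $e : Z \times T \to Y$ be continuous.
A \strong{lift} of $e$ over a subspace $N \subseteq Z$ is a continuous map $g : N \to E$ with $\epsilon(g(z),t) = e(z,t)$ for all $z \in N$ and $t \in T$.

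\begin{lemma}
\label{lem:extension}
Let $A \subseteq N \subseteq Z$, with $A$ closed and $N$ open in $Z$.
For every lift $g$ of $e$ over $N$, there is a lift $g'$ of $e$ over $Z$ that agrees with $g$ on $A$.
\end{lemma}

\begin{proof}
Let $C_{U,V}$ be the largest open subset of $Z$ such that $C_{U,V} \times U \subseteq e^{-1}V$, and consider the following open subsets of $Z$:
\[
W_{U,V} = g^{-1}O_{U,V} \cup (C_{U,V} \setminus A)
\]
Fix $V$ and let $U$ vary.
By \eqref{eq:evaluation}, the union of the rectangles $g^{-1}O_{U,V} \times U$ is the part of $e^{-1}V$ lying over $N$.
By the definition of the product topology, the union of the rectangles $(C_{U,V} \setminus A) \times U$ is the part of $e^{-1}V$ lying over $Z \setminus A$.
Since $N$ and $Z \setminus A$ cover $Z$, we get:
\[
e^{-1}V = \bigcup_U W_{U,V} \times U
\]
In other words, for each $z \in Z$, the set $R_z = \{ (U,V) \mid z \in W_{U,V} \}$ is a certificate for $e(z,\blank)$.
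Put $g'(z) = (e(z,\blank),R_z)$.
The preimage of $O_{U,V}$ under $g'$ is $W_{U,V}$, so $g'$ is continuous.
If $z \in A$, then $R_z = \{ (U,V) \mid g(z) \in O_{U,V} \}$ is the certificate carried by $g(z)$, so $g'(z) = g(z)$.
\end{proof}

\section{The universal property on mapping spaces}

We recall the elementary properties of $\Map$.
For a simplicial subset $K \subseteq \Delta^n$, morphisms $K \to \Map(X,Y)$ are the same as continuous maps $|K| \times X \to Y$, by pasting along a finite closed cover.
As a topological simplex retracts onto each of its horns, $\Map(X,Y)$ is a Kan complex.
A continuous map $[0,1] \times |\Delta^n| \times X \to Y$ gives a simplicial homotopy $\Delta^1 \times \Delta^n \to \Map(X,Y)$, by restriction along the affine simplices of the prism.

We use the standard lifting form of the vanishing of relative homotopy groups \cite[Proposition~4.1]{DI}.
A morphism $p : P \to Q$ of Kan complexes is a weak homotopy equivalence provided that, for all $n \ge 0$ and all $a : \partial\Delta^n \to P$ and $b : \Delta^n \to Q$ with $p \circ a = b|_{\partial\Delta^n}$, there is an extension $a' : \Delta^n \to P$ of $a$ such that $p \circ a'$ is homotopic to $b$ relative to $\partial\Delta^n$.

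\begin{theorem}
\label{thm:main}
For all topological spaces $X$, $T$ and $Y$, the morphism
\[
\epsilon \circ (\blank \times \id_T) : \Map(X,E(T,Y)) \to \Map(X \times T, Y)
\]
is a weak homotopy equivalence, natural in $X$ and $Y$.
Hence both $\Ho(\Top)$ and the $(\infty,1)$-categorical localisation of $\Top$ at the homotopy equivalences are cartesian closed, with exponential object $E(T,Y)$.
\end{theorem}

\begin{proof}
Identify $|\Delta^n|$ with the closed unit ball $D \subseteq \mathbb{R}^n$, whose boundary $\partial D$ is empty if $n = 0$.
The data of the criterion are a continuous map $e : D \times X \times T \to Y$ and a lift $g$ of $e$ over $\partial D \times X$.
Define $\rho : D \to D$ and a reparametrisation $e'$ of $e$ by:
\[
\rho(d) = \frac{d}{\max(\|d\|, 1/2)}
\qquad\qquad
e'(d,x,t) = e(\rho(d),x,t)
\]
The map $\rho$ retracts the open collar $B = \{ d \in D \mid \|d\| > 1/2 \}$ onto $\partial D$.
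Therefore $(d,x) \mapsto g(\rho(d),x)$ is a lift of $e'$ over $B \times X$ extending $g$.
Lemma~\ref{lem:extension}, with $A = \partial D \times X$ and $N = B \times X$, gives a lift of $e'$ over $D \times X$ extending $g$.
Finally,
\[
(s,d,x,t) \mapsto e\bigl((1-s)\rho(d) + sd, x, t\bigr)
\]
is a homotopy from $e'$ to $e$ that is stationary on $\partial D \times X \times T$.
The criterion is satisfied, so the morphism is a weak homotopy equivalence.

Naturality follows from that of $\epsilon$.
Since $\Map(X,\blank)$ preserves products, finite products of spaces remain products after localisation.
The equivalence is thus the universal property of an exponential object, and applying $\pi_0$ gives the one in $\Ho(\Top)$.
\end{proof}

This completes the proof of cartesian closedness.
The remaining remarks concern the choice of $E$.

\begin{remark}
\label{rem:omnibus}
Theorem~\ref{thm:main} also holds for the omnibus function space $\Omega$ of \cite{Low}.
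Its proof used only the continuity and naturality of evaluation and the conclusion of lemma~\ref{lem:extension}, and we check these directly.

Write $H = \Hom(T,Y)$ and $S(U,V) = \{ f \in H \mid f(U) \subseteq V \}$.
A point of $\Omega$ is a pair $(f,\Phi)$, where $f \in H$ and $\Phi$ is a filter of subsets of $H$, all containing $f$, such that $\{ (U,V) \mid S(U,V) \in \Phi \}$ is a certificate for $f$.
(The last condition is continuous convergence of $\Phi$ to $f$.)
The sets $O_S = \{ (f,\Phi) \mid S \in \Phi \}$, for $S \subseteq H$, generate the topology.
Formula \eqref{eq:evaluation} holds with $O_{S(U,V)}$ in place of $O_{U,V}$, so evaluation is continuous.
A map $\theta : Y \to Y'$ acts by pushing maps and filters forward along $\theta_* = \theta \circ \blank$, which commutes with evaluation.
This action is well defined and continuous because $S(U,V')$ pulls back to $S(U,\theta^{-1}V')$ and $O_{S'}$ pulls back to $O_{\theta_*^{-1}S'}$.

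In the situation of lemma~\ref{lem:extension}, let $h(z) = e(z,\blank)$.
Take $g' = g$ on $A$, and for $z \notin A$ put:
\[
g'(z) = \bigl(h(z), \{ S \subseteq H \mid z \in \interior h^{-1}S \}\bigr)
\]
This is a point of $\Omega$, since $\interior h^{-1}S(U,V) = C_{U,V}$.
Each $g^{-1}O_S$ is open in $Z$ and contained in $h^{-1}S$, so the preimage of $O_S$ under $g'$ is the open set $g^{-1}O_S \cup ((\interior h^{-1}S) \setminus A)$.
Thus $g'$ is the required lift.
\end{remark}

\begin{remark}
\label{rem:countable}
If we give up strict functoriality, we may let $U$ and $V$ range only over chosen bases of $T$ and $Y$.
Formula \eqref{eq:evaluation}, lemma~\ref{lem:extension} and the proof of the weak equivalence are unchanged.
With countable bases, there are only countably many sets $O_{U,V}$.
It follows that the homotopy category of second-countable spaces is cartesian closed, as is the corresponding $(\infty,1)$-category.
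\end{remark}

\begin{remark}
The passage from $e$ to $e'$ cannot be avoided by a better choice of $E$ and $\epsilon$.
Indeed, a version of the classical argument against exponentials shows that, for $T = \mathbb{Q}$ and $Y = \mathbb{R}$, the morphism $\Map(\ast,E) \to \Map(T,Y)$ is never a trivial Kan fibration.
Suppose it were, and let $w \in E$ lie over the zero function.
Choose a neighbourhood $O$ of $w$ and a non-empty open $U \subseteq \mathbb{Q}$ with $\epsilon(O \times U) \subseteq (-1,1)$, and let $\alpha$ be an irrational limit point of $U$ in $\mathbb{R}$.
The continuous map $e(s,t) = s/(t-\alpha)$ on $[0,1] \times \mathbb{Q}$ would lift to a path starting at $w$.
That path lies in $O$ for small $s > 0$, whereas $e(s,\blank)$ is unbounded on $U$, a contradiction.
\end{remark}

\end{document}
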